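\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{alg}[thm]{Algorithm}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{expl}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Ve}{V_{\mathrm e}}
\newcommand{\Vo}{V_{\mathrm o}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dom}{\textnormal{dom}}
\newcommand{\dist}{\textnormal{dist}}
\newcommand{\eps}{\varepsilon}

\title[Decay of correlations in diluted lattice gases]{On the decay of correlations in randomly diluted planar lattice gases}
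\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The hard-core lattice gas on $\Z^2$ crystallizes at high activity. Ayuso Ventura, Chiarini, Helmuth and Powell recently proved that deleting vertices at random destroys this phase transition. They left open whether deleting edges does the same, and how fast the influence of the boundary decays. We answer both questions. For every activity and every positive density of deleted edges or vertices, the Gibbs measure is almost surely unique and the expected influence of the boundary decays exponentially. The same holds for non-constant i.i.d.\ activities, with no moment assumption. The proof traps all the states between an inner and an outer approximation generated by an inclusion-reversing map, as in the computation of zone diagrams, and then closes the gap between the two. As a byproduct we obtain exponential decay in the planar random field Ising model, at every positive temperature, for every non-constant i.i.d.\ field. This extends the theorems of Ding and Xia and of Aizenman, Harel and Peled, which concern Gaussian fields.
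\end{abstract}

\maketitle

\section{\bf Introduction}\label{sec:Intro}

\subsection{Background}
In the hard-core model, particles occupy some of the vertices of a graph, no two of them may be adjacent, and a configuration with $n$ particles has weight $\lambda^n$. The parameter $\lambda$ is called the activity. On $\Z^2$ the even and the odd vertices compete for the particles. Dobrushin \cite{Dob} showed that for large $\lambda$ either class can win, so that the boundary of a box is felt at its center however large the box is.

Imry and Ma \cite{IM} predicted that in two dimensions such a coexistence cannot survive even weak disorder, and Aizenman and Wehr \cite{AW} proved this for a large class of spin systems. Their proof gives no rate. For the Ising model in a Gaussian random field, increasingly strong rates were obtained by Chatterjee \cite{Ch} and by Aizenman and Peled \cite{AP}, and exponential decay was finally proved by Ding and Xia \cite{DX} and by Aizenman, Harel and Peled \cite{AHP}. Much slower rates for general systems with Gaussian disorder appear in \cite{DHP}. Other distributions are expected to behave like the Gaussian one \cite[Section 1.1]{AHP}, but we know of no proof of exponential decay for weak two-valued fields, for example.

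The disordered planar hard-core model was treated only recently. Ayuso Ventura, Chiarini, Helmuth and Powell \cite{ACHP} proved that its Gibbs measure is almost surely unique if the activities are i.i.d., non-constant, and have a finite moment of some order greater than $2$. This includes the deletion of vertices. In \cite[Section 1.1]{ACHP} they raise two problems. The first is to prove uniqueness when \emph{edges} are deleted. This case is less intuitive, since every edge has one end in each class and so a missing edge seems to favor neither. The second is to obtain for the hard-core model the quantitative information which is available for the Ising model.

Our inner and outer approximations have an analogue in computational geometry. A zone diagram \cite{AMT} is a fixed point of a map which reverses inclusions. Reem \cite{Reem}, extending the method of \cite{AMT}, iterates this map to obtain an inner and an outer monotone sequence which enclose every fixed point. For two competing sites, the inner limit of one region together with the outer limit of the other is a fixed point \cite[Theorem 5.2]{Reem}. Uniqueness and the convergence of the algorithm both follow once the two limits agree \cite[Corollary 5.4]{Reem}. Our scheme is similar, with the two classes of vertices in the role of the two sites. For lattice gases the underlying monotonicity is classical \cite{BS,HN}, and the difficulty is to close the gap.

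\subsection{Contributions}
We solve both problems of \cite{ACHP} mentioned above. Theorem \ref{thm:Decay} gives exponential decay of the influence of the boundary for a class of random environments which contains edge deletion, vertex deletion (Corollary \ref{cor:Percolation}), and arbitrary non-constant i.i.d.\ activities. In particular, the moment assumption of \cite{ACHP} is not needed. It follows that the inner and outer approximations have a common limit, which is an exact sample of the unique Gibbs measure (Theorem \ref{thm:Unique}). The class also contains an encoding of the Ising model. This yields exponential decay at positive temperature for every non-constant i.i.d.\ field (Theorem \ref{thm:Ising}).

\subsection{Paper layout}
Section \ref{sec:Def} fixes the notation and Section \ref{sec:Env} introduces the random environments. The two approximations are described in Section \ref{sec:Alg}. The main theorems are stated, and compared with earlier work, in Section \ref{sec:Main}. Section \ref{sec:Ising} treats the Ising model. The proofs occupy Section \ref{sec:Proofs}, and Section \ref{sec:End} lists some questions which remain open.

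\section{\bf Notation and basic definitions}\label{sec:Def}

Let $\Vo$ be the set of points of $\Z^2$ whose coordinate sum is odd. Let $\Ve$ be either $\Z^2\setminus\Vo$ or $2\Z^2$; the second choice is needed only for the Ising model. Put $V:=\Ve\cup\Vo$. A \emph{lattice path} is a sequence of distinct points of $V$ in which consecutive points are at Euclidean distance $1$. It alternates between $\Ve$ and $\Vo$. For $z\in\R^2$ we write $B(z,\ell):=\{x\in V:|x-z|_\infty\le \ell\}$ and $B_\ell:=B(0,\ell)$. Distances refer to $|\cdot|_\infty$ unless they are called Euclidean.

\begin{defin}
An environment $\omega$ consists of an activity $\lambda_x\in[0,\infty)$ for each $x\in V$ and a star $\xi_v\subseteq\{\pm e_1,\pm e_2\}$ for each $v\in\Ve$. Its graph $G$ has the vertex set $V$ and the edges $\{v,v+e\}$, $v\in\Ve$, $e\in\xi_v$.
\end{defin}

The words \emph{neighbor}, \emph{path} and \emph{circuit} refer to $G$. Paths have no repeated vertices, and we also regard them as polygonal curves.

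\begin{defin}
Let $W\subseteq V$ be finite and let $\tau\subseteq V\setminus W$. Consider the sets $\sigma\subseteq V$ such that $\sigma\setminus W=\tau$ and no edge meeting $W$ has both of its ends in $\sigma$. Give each of them the weight $\prod_{x\in\sigma\cap W}\lambda_x$. The total weight is denoted by $Z_W^\tau$ and the resulting probability measure by $\mu_W^\tau$. The superscripts $+$ and $-$ stand for $\tau=\Ve\setminus W$ and $\tau=\Vo\setminus W$, respectively. A Gibbs measure is a probability measure under which, for every finite $W$, the conditional law of $\sigma$ given $\sigma\setminus W$ is $\mu_W^{\sigma\setminus W}$.
\end{defin}

We write $\sigma\preceq\sigma'$ if $\sigma\cap\Ve\subseteq\sigma'$ and $\sigma'\cap\Vo\subseteq\sigma$. The least element of this order is $\Vo$ and the greatest is $\Ve$. The total variation distance between the laws of $\sigma\cap U$ under $\mu$ and $\mu'$ is denoted by $\|\mu-\mu'\|_U$.

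\section{\bf Random environments of various types}\label{sec:Env}

\begin{defin}\label{def:Admissible}
A random environment is admissible if all of its activities and stars are independent and:
\begin{enumerate}[(a)]
\item the activities on $\Ve$ have a common law $\mathsf p$ which is not a point mass;
\item the activities on $\Vo$ have a common law (possibly a point mass);
\item the stars have a common law which is invariant under a quarter turn.
\end{enumerate}
\end{defin}

The law $\P$ of an admissible environment is invariant under translations by $\Ve$ and under the quarter turn about the origin.

\begin{expl}\label{ex:iid}
If $V=\Z^2$, all the stars are full, and the activities are i.i.d.\ and non-constant, then the environment is admissible.
\end{expl}

\begin{expl}\label{ex:Percolation}
Retain each vertex of $\Z^2$ with probability $p_1>0$ and each edge with probability $p_2>0$, independently, where $p_1p_2<1$. Consider the hard-core model with activity $\lambda>0$ on the resulting graph. The sets $\xi'_v$ of directions of the retained edges at the even vertices $v$ are independent, because no edge has two even ends. Put $\lambda_v:=\lambda$ if $v$ is retained and $\xi'_v\ne\emptyset$, and $\lambda_v:=0$ otherwise. Put $\xi_v:=\xi'_v$ if $\xi'_v\neq\emptyset$, and otherwise draw $\xi_v$ independently from the law of $\xi'_v$ conditioned to be nonempty. For odd $u$ put $\lambda_u:=\lambda$ if $u$ is retained, and $\lambda_u:=0$ otherwise.

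Then $\lambda_v$ and $\xi_v$ are independent, and $\P(\lambda_v=\lambda)=p_1(1-(1-p_2)^4)\in(0,1)$. Hence this environment is admissible. Its hard-core model differs from the original one only at the retained even vertices with $\xi'_v=\emptyset$. These are isolated in the original graph, so they are occupied independently of everything else.
\end{expl}

\section{\bf A description of the two approximations}\label{sec:Alg}

Fix an environment. Let $\Xi_1,\Xi_2,\ldots$ be independent random subsets of $V$, each containing every $x$ independently with probability $\lambda_x/(1+\lambda_x)$. The map
\[
\dom_j(\sigma):=\{x\in\Xi_j: x\text{ has no neighbor in }\sigma\}
\]
reverses inclusions. It produces the territory of each class from the territory of the other one. Define $\Phi_j(\sigma)$ in two steps: first replace the odd part of $\sigma$ by $\dom_j(\sigma)\cap\Vo$, obtaining $\hat\sigma$, and then replace the even part of $\hat\sigma$ by $\dom_j(\hat\sigma)\cap\Ve$. Each step preserves the order $\preceq$.

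\begin{alg}\label{alg:InOut}
For $n=0,1,2,\ldots$ let
\[
I^{(n)}:=\Phi_1\circ\cdots\circ\Phi_n(\Vo),\qquad O^{(n)}:=\Phi_1\circ\cdots\circ\Phi_n(\Ve).
\]
\end{alg}

Since $\Vo$ and $\Ve$ are the extreme elements, $I^{(n)}\preceq I^{(n+1)}\preceq O^{(n+1)}\preceq O^{(n)}$. Thus the sequences converge vertex by vertex to limits $m\preceq M$. As in the two-site construction of \cite{Reem}, each limit combines the inner approximation of one territory with the outer approximation of the other. The order in which the random maps are composed is that of coupling from the past \cite{PW,HN}. Without disorder and for large $\lambda$ one has $m\ne M$, by \cite{Dob}.

\section{\bf The main theorems}\label{sec:Main}

\begin{thm}\label{thm:Decay}
For every admissible random environment there are $C,c>0$ such that, for all finite sets $U\subseteq W\subseteq V$,
\begin{equation}\label{eq:Decay}
\E\Bigl[\,\sup_{\tau,\tau'}\|\mu_W^\tau-\mu_W^{\tau'}\|_U\Bigr]\le C|U|\,e^{-c\,\dist(U,V\setminus W)}.
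\end{equation}
\end{thm}

\begin{thm}\label{thm:Unique}
In an admissible random environment there is almost surely exactly one Gibbs measure $\mu$. Almost surely $m=M$, and given the environment this set has the law $\mu$. Moreover, there are $C,c>0$ such that for all $x,y\in V$,
\begin{equation}\label{eq:Cov}
\E\bigl|\mu(x,y\in\sigma)-\mu(x\in\sigma)\mu(y\in\sigma)\bigr|\le Ce^{-c|x-y|_\infty}.
\end{equation}
\end{thm}

\begin{cor}\label{cor:Percolation}
Retain the vertices and the edges of $\Z^2$ independently with probabilities $p_1$ and $p_2$, where $p_1p_2<1$. For every $\lambda>0$, the hard-core model on the resulting graph almost surely has a unique Gibbs measure, and it satisfies \eqref{eq:Decay} and \eqref{eq:Cov}. In particular, this holds for bond percolation with any parameter $p_2<1$.
\end{cor}

The proof takes several ideas from earlier work. The description of the gap by paths of disagreement is due to van den Berg and Steif \cite{BS}. Comparing the response of the free energy to the disorder with the cost of an interface goes back to \cite{AW,AP}. The plan for reaching exponential decay is that of \cite{DX,AHP}: one shows that disagreement paths are long, that long paths allow cheap cuts, and that decay faster than $1/\ell$ improves itself. The cut obtained by exploration follows \cite{AHP}, the use of circuits follows \cite{DX,AHP}, and Proposition \ref{prop:Long} is a weak form of a theorem of Aizenman and Burchard \cite{AB}. We prove every statement of this kind which we use.

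The differences are as follows. The arguments of \cite{DX,AHP} add a constant to a Gaussian field, which is impossible for deleted edges or two-valued fields. We instead mix the law $\mathsf p$ with its own lower part, keeping the rest of the environment fixed. The edge-disjoint stars of Example \ref{ex:Percolation} make this perturbation available for edge deletion. Our cuts avoid the vertices near large activities, and this removes all moment assumptions. Finally, we use truncated first moments and need no variance estimates.

\section{\bf A byproduct: the random field Ising model}\label{sec:Ising}

Let $\Lambda_\ell:=[-\ell,\ell]^2\cap\Z^2$. Denote by $\langle\cdot\rangle^\pm_\ell$ the expectation over spins $\mathsf s_x\in\{-1,1\}$, equal to $\pm1$ outside $\Lambda_\ell$, with weights
\[
\exp\Bigl(\beta J\sum_{\{x,y\}}\mathsf s_x\mathsf s_y+\beta\sum_{x\in\Lambda_\ell}\phi_x\mathsf s_x\Bigr).
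\]
The first sum is over the edges of $\Z^2$ which meet $\Lambda_\ell$.

\begin{thm}\label{thm:Ising}
Let $\beta,J\in(0,\infty)$ and let $(\phi_x)_{x\in\Z^2}$ be i.i.d.\ real random variables which are not almost surely constant. Then there are $C,c>0$ such that for all $\ell\ge1$,
\[
\E\bigl[\langle \mathsf s_0\rangle_\ell^+-\langle \mathsf s_0\rangle_\ell^-\bigr]\le Ce^{-c\ell}.
\]
\end{thm}

No density, symmetry or integrability of the field is assumed. The theorem is deduced from Theorem \ref{thm:Decay} by placing an extra vertex on each edge, an instance of the classical decoration transformation \cite{Fi}. Our constants may depend on $\beta$. In this respect the Gaussian theorem of \cite{AHP}, which is uniform in the temperature, gives more.

\section{\bf Proofs of the main theorems and related claims}\label{sec:Proofs}

Throughout this section the environment is admissible, and constants depend only on its law. We often use the Markov property: if $U\subseteq W$, then under $\mu_W^\tau$ the conditional law of $\sigma$ given $\sigma\setminus U$ is $\mu_U^{\sigma\setminus U}$. It implies that
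\begin{equation}\label{eq:Vacant}
\mu_W^\tau(\sigma\cap S=\emptyset)\ge\prod_{x\in S}(1+\lambda_x)^{-1}\qquad\text{for all }S\subseteq W.
\end{equation}

The first lemma, which is classical, turns the two approximations into the comparison principle on which the rest of the proof is based.

\begin{lem}\label{lem:Sandwich}
Fix an environment and a finite set $W$. There are random sets $\sigma_W^\tau$ with laws $\mu_W^\tau$, defined jointly with $m$ and $M$, such that $\sigma_W^\tau\preceq\sigma_W^{\tau'}$ whenever $\tau\preceq\tau'$, and $\sigma_W^-\preceq m\preceq M\preceq\sigma_W^+$.
\end{lem}

\begin{proof}
Let $\Phi_j^\tau$ reset the configuration outside $W$ to $\tau$ and then perform the two steps of $\Phi_j$ inside $W$ only. The set $\Phi_j^\tau(\sigma)$ is increasing in $\sigma$ and in $\tau$, and $\Phi_j^-(\sigma)\preceq\Phi_j(\sigma)\preceq\Phi_j^+(\sigma)$. Each step resamples one class in $W$ from its conditional law, so it preserves $\mu_W^\tau$. Almost surely some $\Xi_j$ misses $W$, and then $\Phi_j^\tau$ is a constant map. Hence $\Phi_1^\tau\circ\cdots\circ\Phi_n^\tau$ is eventually constant, with a value $\sigma_W^\tau$ which does not depend on $n$. Applying these compositions to an independent sample of $\mu_W^\tau$ shows that $\sigma_W^\tau$ has this law. The inequalities pass to the limit.
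\end{proof}

Let $\nu_W:=\mu_W^+\otimes\mu_W^-$. For a pair $(\sigma,\sigma')$ put
\[
\cD:=\bigl((\sigma\setminus\sigma')\cap\Ve\bigr)\cup\bigl((\sigma'\setminus\sigma)\cap\Vo\bigr).
\]
For $U\subseteq W$, let $\cC_U$ be the union of the components of $\cD\cap U$ which have a neighbor outside $U$. Both $\cD$ and $\cC_U$ are increasing in $\sigma$ and decreasing in $\sigma'$. Also $\cC_W\cap U\subseteq\cC_U$, and $V\setminus W\subseteq\cD$ under $\nu_W$. The hard-core constraint gives the following fact.
\begin{itemize}
\item[$(*)$] Let $\{x,y\}$ be an edge meeting $W$, with $x\in\sigma\triangle\sigma'$. Then either $y\notin\sigma\cup\sigma'$, or $y\in\sigma\triangle\sigma'$. In the latter case $x\in\cD$ if and only if $y\in\cD$.
\end{itemize}

An \emph{increasing event} $\cE$ is a property of $G$ and of a set $\cC\subseteq V$ which is preserved when $\cC$ is enlarged. It is \emph{located in} $U$ if it involves only $\cC\cap U$ and the edges inside $U$. We write $\nu_W(\cE)$ for the probability that $\cC_W$ has this property, and we put
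\[
\PP_W(\cE):=\E\,\nu_W(\cE),\qquad h_W(x):=\nu_W(x\in\cC_W).
\]

\begin{lem}\label{lem:Disagreement}
Let $W$ be finite.
\begin{enumerate}[(a)]
\item\label{it:Identity} $h_W(x)=|\mu_W^+(x\in\sigma)-\mu_W^-(x\in\sigma)|$ for all $x\in W$.
\item\label{it:Domination} If $\cE$ is increasing and located in $U\subseteq W$, then $\nu_W(\cE)\le\nu_U(\cE)$. This remains true if the activities outside $U$ are changed, separately, in the two factors of $\nu_W$. In particular, $h_W(x)\le h_U(x)$ for $x\in U$.
\item\label{it:Product} If $U_1,\ldots,U_k\subseteq W$ are at mutual distances at least $3$, and $\cE_i$ is increasing and located in $U_i$, then $\PP_W(\bigcap_i\cE_i)\le\prod_i\PP_{U_i}(\cE_i)$.
\item\label{it:Shield} Let $x\in V$ and $B(x,\ell)\subseteq W$, and let $\mathcal A$ be the event that a circuit in $\cC\cap B(x,\ell)$ has $x$ in its interior. Then $h_W(x)\ge\nu_W(\mathcal A)\,h_{B(x,\ell)}(x)$.
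\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $x\in\Ve$; the odd case is symmetric. The difference of the two probabilities is $\nu_W(x\in\sigma\setminus\sigma')-\nu_W(x\in\sigma'\setminus\sigma)$. Let $S$ be the component of $x$ in $(\sigma\triangle\sigma')\cap W$. If $S$ has no neighbor outside $W$, then by $(*)$ exchanging $\sigma$ and $\sigma'$ on $S$ is a weight-preserving involution. It interchanges the two events, so these pairs cancel. By $(*)$ the remaining pairs are exactly those with $x\in\cC_W$, and they satisfy $x\in\sigma\setminus\sigma'$.

(b) Condition on the pair outside $U$. By the Markov property and Lemma \ref{lem:Sandwich}, $\sigma$ is stochastically dominated by $\mu_U^+$, and independently $\sigma'$ dominates $\mu_U^-$. Now use the monotonicity of $\cC_U$ and the inclusion $\cC_W\cap U\subseteq\cC_U$.

(c) Apply (b) with $U=\bigcup_iU_i$. The measure $\nu_U$ factorizes over the sets $U_i$. The numbers $\nu_{U_i}(\cE_i)$ are independent, since each depends only on the environment within distance $1$ of $U_i$.

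(d) On $\mathcal A$ there is, by planarity, an outermost circuit of the stated kind. Let $\gamma$ be a possible value of it and let $U\subseteq B(x,\ell)$ be the set of vertices in its interior. If $\gamma\subseteq\cD$, then a path in $\cD$ between two vertices outside $U$ can be rerouted along $\gamma$ so as to avoid $U$. Hence the event that $\gamma$ is the outermost circuit is determined by the pair outside $U$. On this event all the neighbors of $U$ outside $U$ lie in $\gamma\subseteq\cD$. So the conditional law in $U$ is that of $\nu_U$, and $\cC_U\subseteq\cC_W$. The conditional probability that $x\in\cC_W$ is therefore at least $h_U(x)\ge h_{B(x,\ell)}(x)$. Sum over $\gamma$.
\end{proof}

The next two lemmas are counting arguments. Given $L\ge4$, the \emph{cell} of $z\in L\Z^2$ is $z+[-L/2,L/2)^2$. A \emph{chain} is a sequence of distinct points of $L\Z^2$ in which consecutive points are at distance $L$. Put $\eta:=(16e)^{-98}$.

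\begin{lem}\label{lem:Chain}
For each $z\in L\Z^2$ let $\cE_z$ be increasing and located in $B(z,3L)$, with $\PP_{B(z,3L)}(\cE_z)\le\eta$. Fix a finite set $W$, a point $z_0\in L\Z^2$ and $n\ge1$. Consider the chains of $n$ points which start at $z_0$ and all of whose points satisfy $B(z,3L)\subseteq W$. The $\PP_W$-probability that $\cE_z$ holds for at least half of the points of some such chain is at most $e^{-n}$.
\end{lem}

\begin{proof}
If this happens, then $\cE_z$ holds for at least $n/98$ points of the chain which are congruent modulo $7L\Z^2$. Their boxes are at mutual distances at least $L$. There are at most $8^n$ chains and $2^n$ subsets of each, so Lemma \ref{lem:Disagreement}(\ref{it:Product}) gives the bound $16^n\eta^{n/98}=e^{-n}$.
\end{proof}

Fix $b\ge1$ such that $\P(\lambda_u>b)\le(64e)^{-32}$ for $u\in\Vo$. Call $v$ \emph{tame} if $v\in\Ve$ and $\lambda_{v+e}\le b$ for all $e\in\{\pm e_1,\pm e_2\}$. Let $\cT(z,\ell)$ be the event that every lattice path which starts in $B(z,3\ell)$ and has $n\ge\ell/4$ vertices contains at least $n/4$ tame vertices. This event depends only on the odd activities.

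\begin{lem}\label{lem:Tame}
For $\ell\ge16$ the probability that $\cT(z,\ell)$ fails is at most $100\ell^2e^{-\ell/4}$.
\end{lem}

\begin{proof}
A lattice path with $n\ge4$ vertices, fewer than $n/4$ of them tame, has at least $n/8$ even vertices which are not tame. Hence at least $n/32$ of the at most $4n$ odd points adjacent to it have activity greater than $b$. For a given starting point and a given $n$, the probability that such a path exists is at most $4^n2^{4n}(64e)^{-n}=e^{-n}$. Sum over the at most $49\ell^2$ starting points and over $n\ge\ell/4$.
\end{proof}

Put $g_W(x):=h_W(x)$ if $x$ is tame, and $g_W(x):=0$ otherwise. The function
\[
\theta(\ell):=\E\,g_{B_\ell}(0)
\]
is nonincreasing. Our next goal is to prove that $\liminf_{\ell\to\infty}\ell\theta(\ell)=0$.

We now set up the perturbation. For an even integer $R\ge16$ put
\begin{gather*}
W:=B_{8R},\qquad Q:=\Ve\cap B_R,\qquad U:=W\setminus B_R,\qquad A:=B_{3R}\setminus B_{2R},\\
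\cT:=\cT(0,R),\qquad D:=\sum_{v\in Q}g_W(v).
\end{gather*}
This notation is in force until the end of Proposition \ref{prop:Liminf}. Note that $R^2\le|Q|\le9R^2$.

By Definition \ref{def:Admissible}(a) there is $\lambda_*$ with $\eps:=\mathsf p([0,\lambda_*])\in(0,1)$. Let $\mathsf p_*$ be $\mathsf p$ conditioned on $[0,\lambda_*]$. For $s\in[0,1]$, let $\P_s$ be obtained from $\P$ by giving the activities in $Q$ the law $(1-s)\mathsf p+s\mathsf p_*$. Let $\cG$ be the $\sigma$-field generated by the rest of the environment. All the measures $\P_s$ agree on $\cG$.

\begin{lem}\label{lem:Change}
Let $f$ be a $[0,1]$-valued function of the environment which depends on at most $n\ge1$ of the activities in $Q$, and let $s\in(0,1]$. Then:
\begin{enumerate}[(a)]
\item\label{it:Up} $\E_sf\le(\E f)^{1/2}\exp(s^2n/(2\eps))$.
\item\label{it:Down} If $s^2n\le\eps^2/4$, then $\E_sf\ge\frac12\E f-\exp(-\eps^2/(3s^2n))$.
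\end{enumerate}
\end{lem}

\begin{proof}
We have $\E_sf=\E[fH]$, where $H=\prod_v(1+s\chi_v)$, the product is over the relevant vertices, and $\chi_v:=\eps^{-1}\mathbf 1\{\lambda_v\le\lambda_*\}-1$. The variables $\chi_v$ are independent and centered, and $\E\chi_v^2\le1/\eps$. Thus $\E H^2\le\exp(s^2n/\eps)$, and (a) follows from the Cauchy--Schwarz inequality. In (b) we have $s\le1/2$. Since $\log(1+t)\ge t-t^2$ for $t\ge-1/2$, we get $\log H\ge s\sum_v\chi_v-1/4$. Hence $H<1/2$ implies $s\sum_v\chi_v<-0.44$. By Hoeffding's inequality this has probability at most $\exp(-\eps^2/(3s^2n))$.
\end{proof}

For $N\ge1$, let $\cS_N$ be the increasing event that some path in $\cC\cap A$ has fewer than $4N$ vertices and has endpoints at Euclidean distance at least $R-1$. Observe that $\cS_{R/4}$ is impossible. The following inequality is the center of the proof.

\begin{prop}\label{prop:Main}
There is a constant $C_1$ such that for all $N\ge1$ and $1\le\ell\le R$, on the event $\cT$,
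\begin{equation}\label{eq:Main}
\int_0^1\E_s[D\mid\cG]\,ds\le C_1\Bigl(\frac1N\sum_{x\in A}g_{B(x,\ell)}(x)+R\,\nu_U(\cS_N)\Bigr).
\end{equation}
\end{prop}

\begin{proof}
Fix the part of the environment which generates $\cG$, and assume $\cT$. This determines the expression in parentheses in \eqref{eq:Main}, which we denote by $\Upsilon$. Put $F:=\log Z_W^+-\log Z_W^-$, a function of the activities in $Q$. Let $\omega,\tilde\omega$ be two choices of these activities, and let $\tilde\nu$ be the product of $\mu_W^+$ computed in $\omega$ and $\mu_W^-$ computed in $\tilde\omega$.

\emph{Step 1: an exchange.} Let $\mathcal N$ be the event that $\cC_W\cap Q=\emptyset$. On $\mathcal N$, exchange $\sigma$ and $\sigma'$ on $\cC_W\cup(V\setminus W)$. By $(*)$, every neighbor of this set which is outside it is vacant in both configurations. So the result is a legal pair with the boundary conditions interchanged. The map is injective, because the exchanged set can be read from $\sigma\triangle\sigma'$, which does not change. It preserves weights, because $\omega$ and $\tilde\omega$ agree on the exchanged set. Hence $Z_W^+(\omega)Z_W^-(\tilde\omega)\,\tilde\nu(\mathcal N)\le Z_W^-(\omega)Z_W^+(\tilde\omega)$, that is,
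\begin{equation}\label{eq:Exchange}
F(\omega)-F(\tilde\omega)\le-\log\tilde\nu(\mathcal N).
\end{equation}

\emph{Step 2: a cut.} Let $A':=B_{2R}\setminus B_{3R/2}$. Give the price $w(x):=1/N$ to the tame vertices of $A$, the price $w(x):=8/R$ to the tame vertices of $A'$, and the price $0$ to all other vertices. For $x\in\cC_W$, let $\rho(x)$ be the least total price of a path in $\cC_W$ which starts at a vertex having a neighbor outside $W$ and ends at $x$. Both ends are counted. For $t\in(0,1)$ define
\begin{align*}
E_t&:=\{x\in\cC_W:\rho(x)<t\},\\
\bar E_t&:=E_t\cup\{x\in W: x\text{ has a neighbor in }E_t\cup(V\setminus W)\},\\
S_t&:=(\cD\cap\bar E_t)\setminus E_t.
\end{align*}
Every $x\in S_t$ lies in $\cC_W$ and satisfies
\begin{equation}\label{eq:Frontier}
\rho(x)-w(x)<t\le\rho(x),
\end{equation}
so it is tame. A path which crosses $A'$ has a subpath in $A'$ with at least $R/2$ vertices. On $\cT$ this subpath costs at least $1$. Hence $E_t\cup S_t$ does not meet $Q$.

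The sets $E_t$ and $S_t$ are found by an exploration which inspects the pair only on $\bar E_t$. Condition on the outcome of this exploration. The set $S_t$ has at most $4|S_t|$ neighbors outside $\bar E_t$. They are odd, lie in $W$, and have activities at most $b$. By the Markov property and \eqref{eq:Vacant}, they are all outside $\sigma'$ with conditional probability at least $(1+b)^{-4|S_t|}$. In that case $\cC_W=E_t\cup S_t$, and $\mathcal N$ holds. Jensen's inequality gives
\begin{equation}\label{eq:Jensen}
-\log\tilde\nu(\mathcal N)\le4\log(1+b)\int|S_t|\,d\tilde\nu\qquad\text{for every }t\in(0,1).
\end{equation}

Now integrate over $t$. By \eqref{eq:Frontier}, a vertex $x$ belongs to $S_t$ for a set of $t$ of measure at most $w(x)$. For $x\in A$ this set is empty unless $x\in\cC_W$. For $x\in A'$ it is empty unless a path in $\cC_W$ crosses $A$ through fewer than $N$ tame vertices. On $\cT$ the part of this path which crosses $A$ has fewer than $4N$ vertices, so $\cS_N$ holds. Since $|A'|\le25R^2$, we conclude from \eqref{eq:Exchange}, \eqref{eq:Jensen} and Lemma \ref{lem:Disagreement}(\ref{it:Domination}) that
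\begin{equation}\label{eq:Oscillation}
F(\omega)-F(\tilde\omega)\le800\log(1+b)\,\Upsilon.
\end{equation}

\emph{Step 3: the response to the disorder.} Fix $v\in Q$ and all the activities other than $\lambda_v$. Let $a_\pm$ be the probability that no neighbor of $v$ is occupied under $\mu_W^\pm$, computed with $\lambda_v=0$. Then $0<a_-\le a_+\le1$ by Lemma \ref{lem:Sandwich} and \eqref{eq:Vacant}. As a function of $\lambda_v$, the number $Z_W^\pm$ is proportional to $1+\lambda_va_\pm$. So, up to an additive constant, $F$ equals $f_v(\lambda_v)$, where
\[
f_v(t):=\log\frac{1+ta_+}{1+ta_-},\qquad f_v'(t)=\frac{a_+-a_-}{(1+ta_+)(1+ta_-)}\ge\frac{a_+-a_-}{(1+t)^2}.
\]
Since $\mathsf p_*$ is stochastically smaller than $\mathsf p$, and different from it,
\[
\int f_v\,d(\mathsf p-\mathsf p_*)\ge c_0(a_+-a_-),\qquad\text{where }c_0:=\int\frac t{1+t}\,d(\mathsf p-\mathsf p_*)>0.
\]
On the other hand, whatever the value of $\lambda_v$ is, Lemma \ref{lem:Disagreement}(\ref{it:Identity}) gives $h_W(v)=\lambda_vf_v'(\lambda_v)\le(a_+-a_-)/a_+$. If $v$ is tame, then $a_+\ge(1+b)^{-4}$. Thus in all cases
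\[
\int f_v\,d(\mathsf p-\mathsf p_*)\ge c_0(1+b)^{-4}g_W(v).
\]
By \eqref{eq:Oscillation} the function $F$ is bounded, so $\E_s[F\mid\cG]$ is a polynomial in $s$. The product rule gives
\[
-\frac d{ds}\E_s[F\mid\cG]=\sum_{v\in Q}\E_s\Bigl[\int f_v\,d(\mathsf p-\mathsf p_*)\Bigm|\cG\Bigr]\ge c_0(1+b)^{-4}\,\E_s[D\mid\cG].
\]
Integrate over $s\in[0,1]$ and use \eqref{eq:Oscillation}.
\end{proof}

We apply \eqref{eq:Main} twice. The first application shows that thin rectangles are not crossed too often. A closed rectangle in the plane is \emph{crossed} if some path in $\cC$ contains an arc which lies in the rectangle and joins its two short sides.

\begin{prop}\label{prop:Rectangle}
There are an integer $K$ and a number $\delta>0$ with the following property. For every even integer $r\ge8$ and every $8Kr\times r$ rectangle, with any orientation and any center $z$,
\[
\PP_{B(z,12Kr)}(\text{the rectangle is crossed})\le1-\delta.
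\]
\end{prop}

\begin{proof}
Put $c_1:=1-\exp(-1/(800\cdot441))$ and $T:=17C_1/c_1$. Choose $K\ge20$ so large that
\begin{equation}\label{eq:K}
\frac{441T^2}{K^2}\le\frac{\eps^2}4,\qquad\exp\Bigl(-\frac{\eps^2K^2}{1323T^2}\Bigr)\le\frac1{800K^2},
\end{equation}
and so that $\cT(0,R)$ fails with probability at most $c_1/8$ whenever $R\ge8K$. Then choose $\delta\in(0,1/4]$ such that
\begin{equation}\label{eq:delta}
(6K\delta)^{1/2}\exp(9T^2/(2\eps))\le c_1/8.
\end{equation}
Suppose that some rectangle violates the assertion, and put $R:=Kr$.

\emph{Step 1: a net of crossings.} Let $u$ be a unit vector parallel to the short side. For each integer $j$ with $|j|\le K$, translate the rectangle by a vector of $2\Z^2$ so that its center is within Euclidean distance $2$ of $3jru$. Take also the images of these rectangles under the quarter turn. We obtain at most $6K$ rectangles, all within distance $6R$ of the origin. The box of radius $12R$ about the center of each of them contains $W$. By invariance and Lemma \ref{lem:Disagreement}(\ref{it:Domination}), each is crossed with $\PP_W$-probability greater than $1-\delta$. Let $\pi$ be the $\nu_W$-probability that all of them are crossed. Then $\E(1-\pi)\le6K\delta$.

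Let $v\in Q$. On each of its four sides there is one of the rectangles whose nominal axis is at Euclidean distance between $r$ and $4r$ from $v$. Crossings of these four rectangles contain a circuit which surrounds $v$ and lies in $B(v,8r)$. Writing $g(x):=g_{B(x,8r)}(x)$, we get from Lemma \ref{lem:Disagreement}(\ref{it:Shield}) that
\begin{equation}\label{eq:Net}
D\ge\pi\sum_{v\in Q}g(v).
\end{equation}

\emph{Step 2: a scale.} For $z'\in r\Z^2$ let $X_{z'}$ be the sum of $g(x)$ over the vertices $x$ in the block $z'+[0,r)^2$. Under $\P$ these variables have the same law, and $X_{z'}$ depends only on the environment in $B(z',10r)$.

A crossing of a rectangle with $j=0$ contains a subpath in $B_R$ with at least $R/4$ vertices. On $\cT$ this subpath has a tame vertex. So with probability at least $1/2$ we have $g(x)\ge g_W(x)>0$ for some $x\in B_R$. Since $9K^2$ blocks cover $B_R$, it follows that $\P(X_0>0)\ge1/(18K^2)$. Let $\psi(t):=1-e^{-t}$. By continuity there is $y>0$ such that
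\[
\E\,\psi(X_0/y)=\frac1{200K^2}.
\]
Put $Y:=\sum_{x\in A}g(x)$, which is $\cG$-measurable. The function $\psi$ is subadditive and $49K^2$ blocks cover $A$. Hence $\P(Y>y)\le49/(200\psi(1))<1/2$.

\emph{Step 3: the contradiction.} Let $Y'$ be the sum of $X_{z'}$ over $z'\in21r\Z^2\cap[0,R-r]^2$. There are at least $K^2/441$ terms. Under each $\P_s$ they are independent of each other and of $Y$. Let $0<s\le T/R$. Lemma \ref{lem:Change}(\ref{it:Down}), with $n=(21r)^2$, and \eqref{eq:K} show that each term satisfies $\E_s\psi(X_{z'}/y)\ge1/(800K^2)$. Therefore
\[
\E_s\psi(Y'/y)=1-\prod_{z'}\bigl(1-\E_s\psi(X_{z'}/y)\bigr)\ge c_1.
\]
By Lemma \ref{lem:Change}(\ref{it:Up}) and \eqref{eq:delta} we have $\E_s(1-\pi)\le c_1/8$. By \eqref{eq:Net} we have $D/y\ge\pi\psi(Y'/y)\ge\psi(Y'/y)-(1-\pi)$. Hence the event $\mathcal H:=\cT\cap\{Y\le y\}\in\cG$ satisfies
\[
\frac1y\,\E_s[D\mathbf 1_{\mathcal H}]\ge\frac{c_1}2-\frac{c_1}8-\frac{c_1}8=\frac{c_1}4.
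\]
Now use \eqref{eq:Main} with $N=R/4$ and $\ell=8r$. On $\mathcal H$ its right-hand side is at most $4C_1y/R$. Taking expectations on $\mathcal H$ gives $(T/R)(c_1y/4)\le4C_1y/R$, contrary to the choice of $T$.
\end{proof}

Consequently, a disagreement path has to bend on every scale, and this makes it long.

\begin{prop}\label{prop:Long}
If $R$ is large enough and $N=R\log^2R$, then $\PP_U(\cS_N)\le R^{-10}$.
\end{prop}

\begin{proof}
Fix an integer $q\ge40K$ with $(33q)^4(1-\delta)^{\lfloor q/(40K)\rfloor}\le\eta$. Let $r\ge8$ be an even integer and put $L:=qr$. A \emph{piece} is an arc of a path in $\cC$, from a point $x$ to a point $y$ with $|x-y|_2=L$, which stays within Euclidean distance $L$ of $x$. It is \emph{straight} if it stays within Euclidean distance $r/8$ of the line $xy$. For $z\in L\Z^2$ let $\cE_z$ be the event that a straight piece starts in the cell of $z$.

\emph{Step 1: straight pieces are rare.} Given such a piece, round $x$ and $y$ to the nearest points $x',y'$ of $(r/8)\Z^2$. There are at most $(33q)^4$ possible pairs $(x',y')$. Each point of the piece is within Euclidean distance $r/8$ of a point $(1-t)x+ty$ with $|t|\le1$, and hence within Euclidean distance $r/2$ of the line $x'y'$. Therefore the piece crosses the $8Kr\times r$ rectangles whose long axes lie on $[x',y']$ and whose centers are at Euclidean distances $(20+40j)Kr$ from $x'$, for $0\le j<\lfloor q/(40K)\rfloor$. The boxes of radius $12Kr$ about these centers lie in $B(z,3L)$ and are at mutual distances at least $3$. Lemma \ref{lem:Disagreement}(\ref{it:Product}) and Proposition \ref{prop:Rectangle} give $\PP_{B(z,3L)}(\cE_z)\le\eta$.

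\emph{Step 2: a gain on one scale.} For $t>0$, let $\kappa(t)\in[1,\infty]$ be the infimum of $\text{length}(\alpha)/|x-y|_2$, taken over the arcs $\alpha$ of paths in $\cC_U\cap A$ whose endpoints $x,y$ satisfy $|x-y|_2\ge t$. Put $k:=\lceil\log^2R\rceil$ and $\gamma:=(1+1/(16q^2))^{1/2}-1$. Take $R$ so large that $k\ge\max\{2,1/\gamma\}$. We claim that if $8kL\le R$, then outside an event of $\PP_U$-probability at most $100R^2e^{-k}$,
\begin{equation}\label{eq:Gain}
\kappa(8kL)\ge(1+\gamma/8)\,\kappa(r/8).
\end{equation}

Consider the chains with at least $k$ points, all of whose cells meet $[-3R,3R]^2\setminus(-2R,2R)^2$. Their points satisfy $B(z,3L)\subseteq U$. By Lemma \ref{lem:Chain}, outside an event of the stated probability, $\cE_z$ fails for at least half of the points of every such chain.

Let $\alpha$ be an arc as above with $\Delta:=|x-y|_2\ge8kL$. Put $x_0:=x$, and let $x_{i+1}$ be the first point of $\alpha$ after $x_i$ which is at Euclidean distance $L$ from $x_i$, as long as there is one. This gives $n$ consecutive pieces, where $nL\ge\Delta-L$. The cells of consecutive points $x_i$ coincide or touch, and $|x_{n-1}-x_0|_\infty\ge(\Delta-2L)/\sqrt2\ge\Delta/2$. So the centers of the cells of $x_0,\ldots,x_{n-1}$ contain a chain with at least $\Delta/(2L)\ge k$ points. It follows that at least $\Delta/(4L)$ of the pieces are not straight.

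Split each of these pieces at a point whose Euclidean distance from the corresponding line exceeds $r/8$. The chords of the two parts have lengths at least $r/8$, and the sum of these lengths is at least $(L^2+r^2/16)^{1/2}=(1+\gamma)L$. Applying the definition of $\kappa(r/8)$ to all the parts and to the remaining pieces, we get
\[
\text{length}(\alpha)\ge\kappa(r/8)\Bigl(\Delta-L+\frac{\gamma\Delta}4\Bigr)\ge\Bigl(1+\frac\gamma8\Bigr)\kappa(r/8)\,\Delta.
\]
This proves \eqref{eq:Gain}.

\emph{Step 3: many scales.} Let $j_0:=\lfloor\log(R-1)/\log(64kq)\rfloor$. Apply \eqref{eq:Gain} with $r=8(64kq)^j$ for $0\le j<j_0$. Outside an event of probability at most $100j_0R^2e^{-k}$ we obtain $\kappa(R-1)\ge(1+\gamma/8)^{j_0}$. For large $R$ this probability is at most $R^{-10}$. Since $j_0$ is of order $\log R/\log\log R$, for large $R$ we also have $(1+\gamma/8)^{j_0}\ge8\log^2R$, which excludes $\cS_N$.
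\end{proof}

The second application of \eqref{eq:Main} uses the cheaper cuts provided by Proposition \ref{prop:Long}.

\begin{prop}\label{prop:Liminf}
We have $\liminf_{\ell\to\infty}\ell\theta(\ell)=0$, where $\ell$ runs over the integers.
\end{prop}

\begin{proof}
Otherwise $\theta(\ell)\ge c_2/\ell$ for some $c_2>0$ and all large $\ell$. Then $\theta(18^j)\le19\,\theta(18^{j+1})$ for infinitely many $j$. Take a large such $j$ and put $R:=2\cdot18^j$, so that $\theta(R/2)\le19\,\theta(9R)$.

For $v\in Q$ we have $W\subseteq B(v,9R)$, and hence $\E g_W(v)\ge\theta(9R)$. If $0<s\le1/(R\log R)$, then Lemmas \ref{lem:Change}(\ref{it:Down}) and \ref{lem:Tame} give
\[
\E_s[g_W(v)\mathbf 1_{\cT}]\ge\frac{\theta(9R)}2-\exp\Bigl(-\frac{\eps^2\log^2R}{27}\Bigr)-100R^2e^{-R/4}\ge\frac{\theta(9R)}4.
\]
Use \eqref{eq:Main} with $N=R\log^2R$ and $\ell=R/2$, and take expectations on $\cT$. Since $|Q|\ge R^2$ and $|A|\le49R^2$, Proposition \ref{prop:Long} yields
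\[
\frac{R\,\theta(9R)}{4\log R}\le C_1\Bigl(\frac{49\cdot19\,R\,\theta(9R)}{\log^2R}+R^{-9}\Bigr).
\]
This is false for large $R$, because $R\,\theta(9R)\ge c_2/9$.
\end{proof}

We are ready to deduce the results of Sections \ref{sec:Main} and \ref{sec:Ising}.

\begin{proof}[{\bf Proof of Theorem \ref{thm:Decay}}]
For an integer $L\ge16$ and $z\in L\Z^2$, let $\cE_z$ be the event that $\cC\cap B(z,L)$ contains a path with at least $L/2$ vertices. On $\cT(z,L)$ such a path has at least $L/8$ tame vertices. By Lemma \ref{lem:Disagreement}(\ref{it:Domination}), the expected number of tame vertices in $\cC_{B(z,3L)}\cap B(z,L)$ is at most $9L^2\theta(L)$. Markov's inequality gives
\[
\PP_{B(z,3L)}(\cE_z)\le72L\theta(L)+100L^2e^{-L/4}.
\]
By Proposition \ref{prop:Liminf} we can fix $L$ for which the right-hand side is at most $\eta$.

Let $x\in V$, let $\ell\ge5L$ be an integer, and suppose that $x\in\cC_{B(x,\ell)}$. Then a path in this set leads from $x$ to distance $\ell$ from $x$. Consider the cells which it visits before it first leaves $B(x,\ell-4L)$. The center $z$ of each of them satisfies $B(z,3L)\subseteq B(x,\ell)$. Also $\cE_z$ holds, because the path goes from the cell to the outside of $B(z,L)$. These centers contain a chain of $\lfloor\ell/L\rfloor-4$ points starting at the cell of $x$. By Lemma \ref{lem:Chain},
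\begin{equation}\label{eq:OnePoint}
\E\,h_{B(x,\ell)}(x)\le e^{5-\ell/L}.
\end{equation}
This is trivially true for $\ell<5L$ as well.

Finally, let $U\subseteq W$ be any finite sets. In Lemma \ref{lem:Sandwich} all the sets $\sigma_W^\tau$ lie between $\sigma_W^-$ and $\sigma_W^+$. By Lemma \ref{lem:Disagreement}(\ref{it:Identity}) the latter two differ at $x$ with probability $h_W(x)$. So the supremum in \eqref{eq:Decay} is at most $\sum_{x\in U}h_W(x)$. Apply Lemma \ref{lem:Disagreement}(\ref{it:Domination}) and \eqref{eq:OnePoint} with $\ell=\dist(U,V\setminus W)-1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:Unique}}]
By \eqref{eq:OnePoint} and monotonicity, almost surely $h_{B_\ell}(x)\to0$ for all $x\in V$. Fix such an environment. By Lemma \ref{lem:Sandwich}, on any finite set the configurations $m$, $M$ and $\sigma_{B_\ell}^\tau$ (for all $\tau$) agree with probability tending to $1$. Hence $m=M$ almost surely, and $\mu_{B_\ell}^\tau$ converges on finite sets, uniformly in $\tau$, to the law $\mu$ of $m$. The Markov property passes to the limit, so $\mu$ is a Gibbs measure. Every Gibbs measure is an average of the measures $\mu_{B_\ell}^\tau$ for each $\ell$, so it equals $\mu$.

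For $x\ne y$ put $\ell:=|x-y|_\infty-1$ and condition on $\sigma\setminus B(x,\ell)$. This shows that the covariance in \eqref{eq:Cov} is at most $h_{B(x,\ell)}(x)$ in absolute value, and \eqref{eq:OnePoint} applies.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor:Percolation}}]
If $p_1p_2=0$, then the graph has no edges and the assertion is trivial. Otherwise use the admissible environment of Example \ref{ex:Percolation}. In a finite set and for any boundary condition, the original measure is obtained from one of the measures $\mu_W^\tau$ by occupying independently the retained even vertices with $\xi'_v=\emptyset$. Here $\tau$ is the given boundary condition with such vertices removed. Hence \eqref{eq:Decay} holds for the original model. Uniqueness and \eqref{eq:Cov} follow from it as in the previous proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:Ising}}]
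Take $\Ve=2\Z^2$ and full stars. Each odd vertex is then the midpoint of $2x$ and $2y$ for exactly one edge $\{x,y\}$ of $\Z^2$. Put
\[
\lambda_u:=e^{4\beta J}-1\quad(u\in\Vo),\qquad\lambda_{2x}:=e^{2\beta\phi_x+8\beta J}\quad(x\in\Z^2).
\]
This environment is admissible. Let $\mathsf s_x:=1$ if $2x\in\sigma$, and $\mathsf s_x:=-1$ otherwise. The set $W:=B_{2\ell+1}$ consists of $2\Lambda_\ell$ and the midpoints corresponding to the edges which meet $\Lambda_\ell$.

Summing over the state of a midpoint gives the factor $e^{4\beta J}$ if both of its neighbors are vacant, and $1$ otherwise. This factor equals $\exp(\beta J(1-\mathsf s_x)(1-\mathsf s_y))$. The vertex $2x$ contributes a constant times $\exp((\beta\phi_x+4\beta J)\mathsf s_x)$, and the four edges at $x$ cancel the term $4\beta J\mathsf s_x$. So under $\mu_W^\pm$ the spins have the Ising law with the boundary condition $\pm1$. Therefore $\langle\mathsf s_0\rangle_\ell^+-\langle\mathsf s_0\rangle_\ell^-=2h_{B_{2\ell+1}}(0)$, and \eqref{eq:OnePoint} completes the proof.
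\end{proof}

\section{\bf Concluding remarks and open problems}\label{sec:End}

\begin{remark}
We have not tried to estimate the constants. It would be interesting to determine the correlation length as the density of deleted edges tends to $0$. We also do not know whether the constants of Theorem \ref{thm:Ising} can be taken independent of $\beta$ when the field has atoms.
\end{remark}

\begin{remark}
Planarity, as opposed to two-dimensional volume growth, is used only in Lemma \ref{lem:Disagreement}(\ref{it:Shield}) and in Step 1 of Proposition \ref{prop:Rectangle}. As in \cite{AHP}, the proof therefore does not cover slabs or interactions of longer range. In dimension $3$ and higher weak disorder is expected to preserve the phase transition. See \cite[Section 1.1]{ACHP}, and \cite{CZLZ} for a general criterion in this direction.
\end{remark}

\begin{remark}
By Theorem \ref{thm:Unique}, on every finite set the sequences of Algorithm \ref{alg:InOut} agree after finitely many steps, and at that moment they give an exact sample. The true tail of this random number of steps is not determined here. For large $\lambda$ one does not expect it to be exponential, because large regions without defects should slow the algorithm down.
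\end{remark}

\end{document}
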